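# On Iterations of Distributive Forcing Notions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scheme is developed for iterating forcing notions which have no closure, at arbitrary regular cardinals. Starting from a proper class of supercompact cardinals, it gives a model of GCH in which the sets of cardinals where all distributive forcings can be combined without changing cofinalities are determined exactly. The only obstruction is of Silver type and occurs at singular cardinals of uncountable cofinality. It is also shown that large cardinals are needed for such a scheme.

---

Let $A$ be a set of regular uncountable cardinals, and let a forcing $Q_\alpha$ of cardinality $\alpha$ be given for each $\alpha\in A$. We would like to force with all of them without changing cofinalities. If GCH holds and each $Q_\alpha$ is $\alpha$-closed, the Easton product does this. But $Q_\alpha$ may be only $\alpha$-distributive, as when it shoots a club through a fat set or a branch through a Suslin tree. Then the usual supports can collapse cardinals already for countable $A$.

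Gitik [Gi1] met this problem while adding a club of former regulars to a measurable cardinal. He embedded his club shooting forcings into Prikry type forcings, and suggested that other distributive forcings could be treated similarly; see also [Gi2, 6.4]. Ben-Neria, Goldberg and Kaplan [BGK] generalized the method to forcings which add no bounded subsets to a strongly compact cardinal. These constructions rely on large cardinals lying at or between the places where one forces.

Here we treat arbitrary sets $A$, including those with accessible and consecutive cardinals. Let
$$E_A=\{\mu\mid \mu\text{ is a singular cardinal and }\mu^+\in A\}.$$
Call $A$ *tame* if $E_A\cap\lambda$ is nonstationary in $\lambda$ for every singular cardinal $\lambda$ of uncountable cofinality.

**Main Theorem.** *Assume GCH and that there is a proper class of supercompact cardinals. There is a class generic extension satisfying GCH in which the following are equivalent for every set $A$ of regular uncountable cardinals.*

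1. *$A$ is tame.*
2. *Whenever $\emptyset\ne A'\subseteq A$ and $Q_\alpha$ is an $\alpha$-distributive forcing of cardinality at most $\alpha$ for each $\alpha\in A'$, some cofinality preserving forcing adds generic filters for all the $Q_\alpha$ and adds no bounded subsets of $\min A'$.*

Thus (2) holds for every countable $A$, in particular for $\{\aleph_n\mid 0<n<\omega\}$. It holds for every set of inaccessibles and successors of regulars. It fails for the set of all regular uncountable cardinals below $\aleph_{\omega_1}$.

Section 1 proves an iteration theorem which contains (1)⇒(2). Section 2 proves the converse and gives a lower bound on the strength.

## 1. An Iteration Scheme

Smaller conditions are stronger. The terms $\gamma$-closed and $\gamma$-distributive refer to sequences of length less than $\gamma$. Boolean algebras are complete, $\mathbb A\lessdot\mathbb B$ means that $\mathbb A$ is a complete subalgebra, and $d(\mathbb B)$ is the least size of a dense subset of $\mathbb B$.

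We use the following generic compactness hypothesis (compare [Kö]).

> $(*)$ GCH holds. For every successor cardinal $\gamma$ and regular $\chi>\gamma^+$, some $\gamma$-closed forcing adds an elementary embedding $j:H_\chi^V\to M$, with $M$ transitive and critical point $\gamma^+$, such that for each $X\in H^V_\chi$ the set $j''X$ is contained in a set of cardinality $\gamma$ in $M$.

Fix a nonempty tame set $A$. Fix also a class $\Gamma$ of successors of regular cardinals which is unbounded in every uncountable limit cardinal. Let $\delta^*$ be the least member of $\Gamma$ above $\delta$.

**Theorem 1.1.** *Assume $(*)$. One can define, by recursion on regular $\delta\ge\min A$, a $\lessdot$-increasing chain of algebras*
$$\mathbb B_{<\delta}\lessdot\mathbb B_\delta=\mathbb B_{<\delta}*\dot Q_\delta ,$$
*with $\mathbb B_{<\min A}$ trivial and $\mathbb B_{<\delta^+}=\mathbb B_\delta$. The iterand $\dot Q_\delta$ is trivial for $\delta\notin A$, and otherwise may be chosen freely as follows:*

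- *for $\delta\in A\setminus\Gamma$, any name for a forcing of cardinality less than $\delta^*$ which adds no bounded subsets of $\delta$;*
- *for $\delta\in A\cap\Gamma$, any $\delta$-distributive forcing of $V$ of cardinality at most $\delta$.*

*The chain has the following properties.*

1. *For regular $\gamma\in[\min A,\delta]$, $\mathbb B_\delta$ adds no subsets of $\gamma$ over $\mathbb B_\gamma$. It adds no bounded subsets of $\min A$.*
2. *If the iterands preserve cofinalities, so does every $\mathbb B_\delta$.*
3. *Suppose that for every $\gamma<\delta$, $\dot Q_\gamma$ is forced to be $\gamma$-distributive and of cardinality at most $\gamma$. Then $d(\mathbb B_\gamma)\le\gamma$ for $\gamma<\delta$, and $\mathbb B_{<\delta}$ preserves cofinalities and GCH. Moreover, every $\delta$-distributive forcing of $V$ remains $\delta$-distributive after forcing with $\mathbb B_{<\delta}$.*

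If $\Gamma$ can be chosen disjoint from $A$, arbitrary names are allowed everywhere. This is the case for every co-infinite set of $\aleph_n$'s. By (3), distributive forcings of the ground model are allowed at all stages, whatever $A$ is. Hence:

**Corollary 1.2.** *Assume $(*)$. Then clause (2) of the Main Theorem holds for every tame set.*

The next result carries out for an arbitrary fat set what [Gi1] does for the set of former regulars.

**Theorem 1.3.** *Assume $(*)$. Let $U$ be a normal measure on $\kappa$ and let $E\in U$ be fat. There is a cofinality preserving extension in which $E$ contains a club and $U$ extends to a normal measure.*

**Theorem 1.4.** *Assume GCH and that there is a proper class of supercompact cardinals. Then $(*)$ holds in a class generic extension in which all measurable limits of supercompact cardinals remain measurable.*

We need three standard facts. Let $\mathbb A\lessdot\mathbb B$. The *projection* of $b\in\mathbb B$ is the least element of $\mathbb A$ above $b$. We say that $b$ is *full over* $\mathbb A$ if its projection is $1$. We say that $b$ *reduces* $c\in\mathbb B$ *to* $\mathbb A$ if $b\wedge c=b\wedge a$ for some $a\in\mathbb A$.

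**Fact 1.** Let $\mathbb C\lessdot\mathbb A\lessdot\mathbb B$. Elements of $\mathbb B$ correspond to $\mathbb C$-names for elements of $\mathbb B/\dot G$. Fullness and reduction hold in $\mathbb B$ over $\mathbb A$ iff $\mathbb C$ forces them to hold in $\mathbb B/\dot G$ over $\mathbb A/\dot G$.

**Fact 2.** Suppose that $\mathbb B$ adds no subsets of $\gamma$ over $\mathbb A$, that $b$ is full, and that $Y\subseteq\mathbb B$ has size at most $\gamma$. Then some full $m\le b$ reduces every member of $Y$.

Indeed, the elements reducing all of $Y$ are dense. Take the join of a maximal family of such elements below $b$ with pairwise disjoint projections.

A set $S\subseteq\kappa$ is *fat* if for every club $K$ the set $S\cap K$ has closed subsets of all order types below $\kappa$. Let $P[S]$ be the set of closed bounded subsets of $S$, ordered by end extension.

**Fact 3** [Av-Sh]. Assume GCH. An unbounded subset $S$ of a regular uncountable $\kappa$ is fat iff $P[S]$ is $\kappa$-distributive.

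The plan for Theorem 1.1 is as follows. At a singular stage we cut the iteration built so far into blocks. Each block receives a closed auxiliary order, called a guide, which serves as a direct extension order. The blocks are then joined roughly as in a Magidor iteration [Ma].

When there are no gaps between the cardinals, the part below a block is too large for the closure of its guide. We therefore split that part into a distributive piece and a piece with a chain condition. The first is handled by mixing names and the second by closure.

A guide is essentially a winning strategy in a cut and choose game [Je]. Obtaining strategies from generic embeddings added by closed forcing goes back to [GJM]. Prikry type forcings built from the corresponding ideals appear, for example, in [Gi-Go] and [Ja].

**Definition 1.5.** Let $\gamma$ be regular and uncountable. An algebra $\mathbb C\lessdot\mathbb A$ *splits* $\mathbb A$ *at* $\gamma$ if $d(\mathbb A)\le\gamma$, $\mathbb C$ is $\gamma$-distributive, and $\mathbb C$ forces that $\mathbb A/\dot G$ is $\gamma$-c.c.

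Suppose this holds and $\mathbb A\lessdot\mathbb B$. A *$\gamma$-guide* for $(\mathbb A,\mathbb B)$ is a pair of $\mathbb C$-names $\dot T,\dot e$ for which $\mathbb C$ forces the following, with fullness and reduction taken over $\mathbb A/\dot G$:

- (a) $\dot T$ is a $\gamma$-closed poset and $\dot e$ is an order preserving map from $\dot T$ to the full elements of $\mathbb B/\dot G$;
- (b) every full element lies above some $\dot e(t)$;
- (c) for all $t\in\dot T$ and $c\in\mathbb B/\dot G$ there is $t'\le t$ such that $\dot e(t')$ reduces $c$.

Let $T$ be the set of names for elements of $\dot T$, modulo forced equality, with the forced order. Let $e:T\to\mathbb B$ be the induced map. By Fact 1 and the maximal principle, (a)–(c) hold in $V$ for $T,e,\mathbb A,\mathbb B$.

**Lemma 1.6.** *Assume $(*)$. Let $\gamma$ be a successor cardinal and let $\mathbb C$ split $\mathbb A$ at $\gamma$. Suppose that $\mathbb A\lessdot\mathbb B$ and that $\mathbb B$ adds no subsets of $\gamma$ over $\mathbb A$. Then there is a $\gamma$-guide for $(\mathbb A,\mathbb B)$ with $|T|\le|\mathbb B|^\gamma$.*

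**Proof.** Let $R$ be given by $(*)$ for a large $\chi$. Work in $V[G]$, where $G\subseteq\mathbb C$ is generic, and put $\mathbb A'=\mathbb A/G$ and $\mathbb B'=\mathbb B/G$. Since $\mathbb C$ is $\gamma$-distributive, $R$ is still $\gamma$-closed. By the chain condition, $|\mathbb A'|\le\gamma^{<\gamma}=\gamma$.

Force with $R$ over $V[G]$. As $d(\mathbb C)\le\gamma$, the embedding extends to $j:H_\chi[G]\to M[G]$, and $j(\mathbb A')=j''\mathbb A'$. Let $b\in\mathbb B'$ be full. Apply Fact 2 in $M[G]$ to a cover of $j''\mathbb B'$. This gives a full $m\le j(b)$ which reduces each $j(c)$ to $j(\mathbb A')$. The set $F_b=\{c\in\mathbb B'\mid m\le j(c)\}$ has these properties:

- it contains $b$ and consists of full elements;
- it is closed under meets of sequences from $V[G]$ of length less than $\gamma$;
- for each $c\in\mathbb B'$ it contains $c\leftrightarrow a$ for some $a\in\mathbb A'$.

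Back in $V[G]$, fix $R$-names $\dot F_b$ for such sets. Take the triples $(b,r,c)$ with $r\Vdash c\in\dot F_b$. Order them coordinatewise with $b$ fixed, and let $e(b,r,c)=c$. The three properties give (a)–(c).

Finally, pass to a subposet of size at most $(|\mathbb B|^\gamma)^V$ which is closed under witnesses for (a)–(c). Since $d(\mathbb C)\le\gamma$, the same bound holds for $T$. ∎

The following variant of Easton's lemma is what permits consecutive cardinals.

**Lemma 1.7.** *Let $(T,e)$ come from a $\gamma$-guide for $(\mathbb A,\mathbb B)$. Let $U$ be a $\gamma^+$-closed poset and let $O\subseteq(\mathbb B\setminus\{0\})\times U$ be open. Every $(t,u)\in T\times U$ has an extension $(t^*,u^*)$ with this property: if $a\in\mathbb A$, $(t',u')\le(t^*,u^*)$ and $(a\wedge e(t'),u')\in O$, then $(a'\wedge e(t^*),u^*)\in O$ for some nonzero $a'\le a$ in $\mathbb A$.*

**Proof.** Consider triples $(a,s,v)\in(\mathbb A\setminus\{0\})\times T\times U$. Call a triple *good* if $(a\wedge e(s),v)\in O$. Call it *final* if it is good or has no good extension. The final triples form a dense open set.

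Let $\pi$ be the projection to $\mathbb C$. If $\pi(a)$ forces $s=s'$, then $(a,s,v)$ is final iff $(a,s',v)$ is. This is because an extension of $s'$ can be changed off $\pi(a)$ into an extension of $s$, and conversely.

We construct pairwise disjoint $a_i$ and a decreasing sequence $(s_i,v_i)$ starting from $(t,u)$. If $\bigvee_{k<i}a_k\ne1$, choose a final triple $(a_i,s,v_{i+1})$ with $a_i$ disjoint from the earlier $a_k$ and $(s,v_{i+1})\le(s_i,v_i)$. Let $s_{i+1}$ equal $s$ on $\pi(a_i)$ and $s_i$ elsewhere.

Let $i<\gamma^+$ be a limit. Let $v_i$ be any lower bound of the $v_k$. For generic $G\subseteq\mathbb C$, the set $\{k<i\mid\pi(a_k)\in G\}$ has size less than $\gamma$, by the chain condition. If this set is unbounded in $i$, then $\operatorname{cf}i<\gamma$ and the $s_k^G$ have a lower bound. Otherwise the $s^G_k$ are eventually constant, provided that we always choose the eventual value as the lower bound when there is one. This defines the name $s_i$.

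Since $d(\mathbb A)\le\gamma$, the process stops at some $i<\gamma^+$. Put $(t^*,u^*)=(s_i,v_i)$. Then every $(a_k,t^*,u^*)$ is final. Given $a,t',u'$ as in the statement, choose $k$ with $a'=a\wedge a_k\neq0$. The triple $(a_k,t^*,u^*)$ has the good extension $(a',t',u')$, so it is good itself. ∎

We now begin the recursion. Call $\gamma\ge\min A$ *admissible* if $\gamma\in\Gamma$, or if $\gamma$ is the successor of a singular cardinal and $\gamma\notin A$. The inductive hypotheses at $\delta$ are:

- (I1) clause (1) of Theorem 1.1;
- (I2) $d(\mathbb B_\delta)<\delta^*$;
- (I3) if $\delta$ is admissible, then $\mathbb B_\delta$ is split at $\delta$.

Once $\mathbb B_\delta$ is defined for some $\delta\in\Gamma$, we use Lemma 1.6 to fix a $\gamma$-guide for $(\mathbb B_\gamma,\mathbb B_\delta)$ for each admissible $\gamma<\delta$.

The main step is the definition of $\mathbb B_{<\lambda^+}$ for a singular $\lambda>\min A$.

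**Definition 1.8.** A *frame on* $\lambda$ is an increasing sequence $F=\langle\gamma_\xi\mid\xi<\theta\rangle$, cofinal in $\lambda$, such that:

1. $\theta<\gamma_0$ and $\min A\le\gamma_0$;
2. $\gamma_\xi\in\Gamma$ if $\xi$ is zero or a successor;
3. $\gamma_\xi=\lambda_\xi^+\notin A$ if $\xi$ is a limit, where $\lambda_\xi=\sup_{\zeta<\xi}\gamma_\zeta$.

**Remark.** By (1), each $\lambda_\xi$ is singular, so each $\gamma_\xi$ is admissible. Frames clearly exist when $\operatorname{cf}\lambda=\omega$. Otherwise tameness gives a club in $\lambda$ disjoint from $E_A$, and we secure (3) by putting a point of this club between $\gamma_\xi$ and $\gamma_{\xi+1}$. Apart from this, $\gamma_{\xi+1}\in\Gamma\cap\lambda$ may be taken as large as we please.

Given $F$, put $\mathbb A_\xi=\mathbb B_{\gamma_\xi}$. Let $(T_\xi,e_\xi)$ be the fixed guide for $(\mathbb A_\xi,\mathbb A_{\xi+1})$. For $\xi\le\eta\le\theta$ let
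$$T_{\xi,\eta}=\prod_{\xi\le\zeta<\eta}T_\zeta ,$$
with full support. This poset is $\gamma_\xi$-closed. For $t\in T_{\xi,\eta}$, write $t\restriction\zeta$ for its part below $\zeta$ and $t\setminus\zeta$ for the rest.

To each $t\in T_{\xi,\eta}$ we attach a *value* $[t]\in\mathbb A_\eta$. The empty sequence has value $1$. If $\eta=\zeta+1$, let $[t]=[t\restriction\zeta]\wedge e_\zeta(t_\zeta)$. If $\eta<\theta$ is a limit, then $F\restriction\eta$ is a frame on $\lambda_\eta$ and $\mathbb A_\eta=\mathbb B_{<\lambda_\eta^+}$. In this case $[t]$ is the value given by Definition 1.9 at that earlier stage, for the frame $F\restriction\eta$. By induction, for $\eta<\theta$:

> $(\dagger)$ $[t]$ is full over $\mathbb A_\xi$; $t'\le t$ implies $[t']\le[t]$; and $[t]=[t\restriction\zeta]\wedge[t\setminus\zeta]$ for $\xi\le\zeta\le\eta$.

**Definition 1.9.** $P_\lambda$ consists of all $(F,\xi,b,t)$, where $F$ is a frame on $\lambda$ of some length $\theta$, $\xi<\theta$, $0\ne b\in\mathbb A_\xi$ and $t\in T_{\xi,\theta}$. We call $\xi$ the *level* and $b$ the *stem*. Conditions with different frames are incomparable, and
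$$(F,\zeta,c,u)\le(F,\xi,b,t)\iff \xi\le\zeta,\quad u\le t\setminus\zeta,\quad c\le b\wedge[t\restriction\zeta].$$

Let $\mathbb B_{<\lambda^+}=\mathbb A_\theta$ be the completion of $P_\lambda$. For $t\in T_{\xi,\theta}$ put $[t]=(F,\xi,1,t)$. Identify $b\in\bigcup_{\gamma<\lambda}\mathbb B_\gamma$ with the join of the conditions whose stem is below $b$.

The order is transitive by $(\dagger)$. All the $\mathbb A_\xi$ and $T_\xi$ with $\xi<\theta$ have size less than $\lambda$, so $|P_\lambda|\le\lambda^+$.

**Lemma 1.10.** *$\mathbb B_\gamma\lessdot\mathbb B_{<\lambda^+}$ for $\gamma<\lambda$. Also $(F,\xi,b,t)=b\wedge[t]$, and $(\dagger)$ holds for $\eta=\theta$.*

**Proof.** A condition $(F,\xi,b,t)$ can be *raised* to any level $\zeta\geq\xi$, giving $(F,\zeta,b\wedge[t\restriction\zeta],t\setminus\zeta)$. By $(\dagger)$, every extension of the first condition with level at least $\zeta$ extends the second. So the two are equal in the completion.

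Stems decrease along the order and can be shrunk freely. Together with raising, this shows that the identification sends nonzero elements to nonzero elements and preserves order, incompatibility and maximal antichains.

An extension of $(F,\xi,1,t)$ extends $(F,\xi,b,t)$ iff its stem is below $b$. This gives the stated equation, and hence fullness. Monotonicity is clear, and the last clause of $(\dagger)$ follows by raising $(F,\xi,1,t)$. ∎

Let $O$ be an open set of nonzero elements of $\mathbb B_{<\lambda^+}$. Say that $t^*\in T_{\xi,\theta}$ *settles* $O$ if the following holds. Whenever $\xi\le\zeta<\theta$, $b\in\mathbb A_\zeta$, $t'\le t^*\setminus\zeta$ and $b\wedge[t']\in O$, there is a nonzero $b'\le b$ in $\mathbb A_\zeta$ with $b'\wedge[t^*\setminus\zeta]\in O$. This property passes to extensions of $t^*$, for each $\zeta$ separately.

**Lemma 1.11.** *Every $t\in T_{\xi,\theta}$ has an extension which settles $O$.*

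**Proof.** For each $\zeta$ in turn, apply Lemma 1.7 to $T_\zeta$, the poset $U=T_{\zeta+1,\theta}$ and the set $\{(c,u)\mid c\wedge[u]\in O\}$. There are at most $\theta<\gamma_0$ steps, so lower bounds exist. ∎

Next we prove the Prikry property.

**Lemma 1.12.** *If $\xi\le\eta\le\theta$, $t\in T_{\xi,\eta}$ and $c\in\mathbb A_\eta$, then there is $t^*\le t$ such that $[t^*]$ reduces $c$ to $\mathbb A_\xi$.*

**Proof.** We use induction on $\eta$, for all frames at once. The case $\eta=\xi$ is trivial. If $\eta=\zeta+1$, extend $t_\zeta$ so as to reduce $c$ to an element of $\mathbb A_\zeta$, and apply the induction hypothesis to that element.

If $\eta$ is a limit, we may assume $\eta=\theta$ by passing to $F\restriction\eta$. Let $c_1=c$ and $c_0=\neg c$. Choose $t^*\le t$ settling both sets $\{x\ne0\mid x\le c_k\}$. For $\xi\le\zeta<\theta$ and $k<2$ put
$$\sigma^k_\zeta=\bigvee\{b\in\mathbb A_\zeta\mid b\wedge[t^*\setminus\zeta]\le c_k\}.$$
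It suffices to show that $\sigma^0_\xi\vee\sigma^1_\xi=1$, since then $[t^*]\wedge c=[t^*]\wedge\sigma^1_\xi$.

Suppose that the complement $a$ of $\sigma^0_\xi\vee\sigma^1_\xi$ is nonzero. By the induction hypothesis and $\theta<\gamma_0$, there is $s\le t^*$ such that $[s\restriction\zeta]$ reduces $\sigma^k_\zeta$ to $\mathbb A_\xi$ for all $\zeta$ and $k$. Take a condition $(F,\zeta,b,t')\le(F,\xi,a,s)$ lying below some $c_k$. By settling at $\zeta$, we may shrink $b$ so that $b\le\sigma^k_\zeta$.

Choose $a_k\in\mathbb A_\xi$ with $[s\restriction\zeta]\wedge\sigma^k_\zeta=[s\restriction\zeta]\wedge a_k$. Then $0\ne b\le a\wedge a_k$, and
$$a\wedge a_k\wedge[s]\le\sigma^k_\zeta\wedge[t^*\setminus\zeta]\le c_k .$$
Settling at $\xi$ now gives a nonzero $a'\le a$ with $a'\le\sigma^k_\xi$. This contradicts the choice of $a$. ∎

**Lemma 1.13.**

- (a) *For regular $\gamma\in[\min A,\lambda)$, $\mathbb B_{<\lambda^+}$ adds no subsets of $\gamma$ over $\mathbb B_\gamma$.*
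- (b) *Every sequence of ordinals of length less than $\lambda$ in the extension has a $P_\lambda$-name of cardinality at most $\lambda$, given by a set of triples (condition, argument, value).*
- (c) *$\mathbb B_{<\lambda^+}$ is split at $\lambda^+$.*

**Proof.** (a) Let $\dot x$ name a subset of $\gamma$. Raise a given condition to a level $\xi$ with $\gamma_\xi>\gamma$. By Lemma 1.12 and closure, extend its last coordinate so as to reduce every $\|\nu\in\dot x\|$ to $\mathbb A_\xi$. The resulting condition forces that $\dot x$ is added by $\mathbb A_\xi$. Now use (I1).

For (b) and (c), let $S$ be the set of pairs $(F,t)$ with $t$ in some $T_{\xi,\theta}$. Put $(F,t')\le(F,t)$ if $t'\setminus\zeta\le t\setminus\zeta$ for some $\zeta<\theta$. Raising conditions shows that $(F,\xi,b,t)\mapsto(F,t)$ is a projection of $P_\lambda$ onto $S$. So the completion $\mathbb C$ of $S$ is a complete subalgebra of $\mathbb B_{<\lambda^+}$.

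**Claim 1.13.1.** *Suppose that $t^*$ settles a dense open set $O$. Let $O^*$ be the set of members of $O$ of the form $b\wedge[t^*\setminus\zeta]$, with $b\in\mathbb A_\zeta$. Then $|O^*|\le\lambda$, and every condition which projects below $(F,t^*)$ is compatible with a member of $O^*$.*

*Proof.* The bound is clear. Extend the condition into $O$, and raise it to the form $b\wedge[t']$ with $t'\le t^*\setminus\zeta$. Take $b'$ from the definition of settling. Then $b'\wedge[t']$ is a common extension of the condition and a member of $O^*$. ∎ of the claim.

(b) Let the sequence have length $\tau<\lambda$. Raise a given condition to a level $\xi$ with $\gamma_\xi>\tau$. Settle the $\tau$ dense open sets which decide its values. The corresponding sets $O^*$ give the name.

(c) The preimage in $T_{\xi,\theta}$ of a dense open subset of $S$ is dense open. Since $T_{\xi,\theta}$ is $\gamma_\xi$-closed and $\xi$ can be taken large, $S$ adds no sequences of length less than $\lambda$. As $\lambda$ is singular, $S$ is $\lambda^+$-distributive.

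Suppose that $(F,t)$ forces that the quotient has an antichain of size $\lambda^+$. By Fact 1 there are pairwise disjoint $b_\nu\in\mathbb B_{<\lambda^+}$, for $\nu<\lambda^+$, each compatible with every extension of $(F,t)$ in $S$. Let $O$ be the set of nonzero elements which lie below some $b_\nu$ or are disjoint from all of them. Let $t^*\le t$ settle $O$. By the claim, every $b_\nu$ is compatible with a member of $O^*$, which must then lie below $b_\nu$. This contradicts $|O^*|\le\lambda$. ∎

For an inaccessible $\delta>\min A$, let $\mathbb B_{<\delta}$ be the completion of $\bigcup_{\gamma<\delta}\mathbb B_\gamma$.

**Lemma 1.14.** *For such $\delta$, every sequence of ordinals of length less than $\delta$ added by $\mathbb B_{<\delta}$ is added by some $\mathbb B_\gamma$ with $\gamma<\delta$.*

**Proof.** Let $\dot x$ name a sequence of regular length $\tau<\delta$, and let $b$ be a nonzero member of the union.

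For regular $\gamma\in[\min A,\delta)$ and $\nu<\tau$, take a maximal family of members of the union which decide $\dot x(\nu)$ and have pairwise disjoint projections to $\mathbb B_\gamma$. Its join $m(\gamma,\nu)$ is full over $\mathbb B_\gamma$, and it forces $\dot x(\nu)$ to equal a $\mathbb B_\gamma$-name. These families have size less than $\delta$. So for some $\gamma'<\delta$, all the $m(\gamma,\nu)$ lie in $\mathbb B_{\gamma'}$.

Choose a singular $\lambda<\delta$ of cofinality $\tau^+$ which is closed under $\gamma\mapsto\gamma'$ and has $b\in\bigcup_{\gamma<\lambda}\mathbb B_\gamma$. As in the remark after Definition 1.8, build a frame $\langle\gamma_\xi\mid\xi<\tau\rangle$ on some $\lambda'<\lambda$, with $b\in\mathbb A_0$ and $\gamma_{\xi+1}\geq\gamma_\xi'$.

By 1.5(b), choose $t_\xi\in T_\xi$ with $e_\xi(t_\xi)\le m(\gamma_\xi,\xi)$. Then $b\wedge[t]$ is nonzero and lies below every $m(\gamma_\xi,\xi)$. So it forces that $\dot x$ is added by $\mathbb B_{\lambda'^+}$. ∎

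**Proof of Theorem 1.1.** We begin with an observation. If $d(\mathbb B)<\delta$, then every $\delta$-distributive $Q\in V$ remains $\delta$-distributive after forcing with $\mathbb B$. Indeed, a sequence of length less than $\delta$ added by $Q\times\mathbb B$ has a $\mathbb B$-name of size less than $\delta$ in $V^Q$, and such a name belongs to $V$.

If $\delta\in\Gamma$, then $d(\mathbb B_{<\delta})<\delta$ by (I2). By the observation, $Q_\delta$ adds no bounded subsets of $\delta$ over $\mathbb B_{<\delta}$. Also the completion of $Q_\delta$ splits $\mathbb B_\delta$ at $\delta$. For the other admissible $\delta$, (I3) is Lemma 1.13(c).

(I1) follows from Lemmas 1.13(a) and 1.14 and the choice of iterands. (I2) holds because both kinds of limit $\mathbb B_{<\delta}$ have density at most $\delta$. So the recursion continues, and (1) holds.

For (2), consider a limit $\mathbb B_{<\delta}$. Regular cardinals below $\delta$ stay regular by (1) and induction. The cardinal $\delta$ stays regular by Lemma 1.13(c) or Lemma 1.14. Larger ones stay regular by the density bound.

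In (3), the density bounds follow by induction, and cofinalities are preserved by (2). For regular $\rho$, all new subsets of $\rho$ are added by an algebra of density at most $\rho$. The same is true for every cardinal $\rho>\delta$. For singular $\lambda$ between $\min A$ and $\delta$, all new subsets of $\lambda$ are added by $\mathbb B_{<\lambda^+}$. This is a $\lambda^+$-distributive forcing followed by a $\lambda^+$-c.c. forcing of density at most $\lambda^+$. So GCH is preserved.

Finally, let $Q\in V$ be $\delta$-distributive. If $\delta=\min A$ or $\delta$ is the successor of a regular cardinal, the observation applies. Otherwise work in $V^Q$. The frames, the guides and the posets defining $\mathbb B_{<\delta}$ are unchanged there. Once the guides are given, Lemmas 1.13(b) and 1.14 do not use $(*)$, so they hold in $V^Q$.

Hence every sequence of ordinals added by $Q\times\mathbb B_{<\delta}$, of length less than $\lambda$ if $\delta=\lambda^+$, or less than $\delta$ if $\delta$ is inaccessible, has a $\mathbb B_{<\delta}$-name of size less than $\delta$ in $V^Q$. This name lies in $V$. In the first case sequences of length $\lambda$ are covered too, since $\lambda$ is singular. ∎

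**Proof of Theorem 1.3.** Let $A$ be the set of inaccessible $\alpha\le\kappa$ for which $E\cap\alpha$ is fat. It is tame. At $\alpha\in A$ force with $P[E\cap\alpha]$, computed after forcing with $\mathbb B_{<\alpha}$. By 1.1(3) and Fact 3, $E\cap\alpha$ is still fat there, so this iterand is $\alpha$-distributive. Thus $\mathbb A=\mathbb B_\kappa$ preserves cofinalities and adds a club $\dot C\subseteq E$.

Let $j:V\to M$ be the ultrapower by $U$, and let $\mathbb B=j(\mathbb A)$. We have $\kappa\in j(A)$ and $\kappa^+\notin j(A)$. So $\mathbb A$ is the algebra with index $\kappa^+$ in the chain of $M$. Since $d(\mathbb A)\le\kappa$, the trivial algebra splits it at $\kappa^+$. By 1.1(1) and Lemma 1.6 in $M$, there is a $\kappa^+$-guide $(T,e)$ for $(\mathbb A,\mathbb B)$. As ${}^\kappa M\subseteq M$, $T$ is $\kappa^+$-closed in $V$.

Since $\kappa\in j(E)$, the pair $b=(1,\dot C\cup\{\kappa\})$ is an element of $\mathbb B$, and it is full over $\mathbb A$. By Lemma 1.14, the conditions $q=(p,\dot c)$ with $p,\dot c\in V_\kappa$ are dense in $\mathbb A$. For these, $q\wedge b\le j(q)$.

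There are $\kappa^+$ nice $\mathbb A$-names $\dot X$ for subsets of $\kappa$. Choose a decreasing sequence $\langle t_\nu\mid\nu<\kappa^+\rangle$ in $T$ such that $e(t_0)\le b$ and each $\|\kappa\in j(\dot X)\|$ is reduced to $\mathbb A$ by some $e(t_\nu)$.

Let $G\subseteq\mathbb A$ be generic. By fullness, $G$ and the $e(t_\nu)$ generate a proper filter $\mathcal F$ on $\mathbb B$, and it contains $j''G$. Therefore
$$U^*=\{\dot X^G\mid\|\kappa\in j(\dot X)\|\in\mathcal F\}$$
is a well defined ultrafilter extending $U$.

Let $\langle\dot X_\eta\mid\eta<\kappa\rangle\in V$ be nice names for members of $U^*$. A single $e(t_\nu)$ reduces every $\|\kappa\in j(\dot X_\eta)\|$ to some $a_\eta\in\mathbb A$. Each $a_\eta$ is in $G$, so their meet is in $G$. Hence the diagonal intersection belongs to $U^*$. ∎

**Proof of Theorem 1.4.** The argument is standard. Let $\kappa_0=\omega_1$, and let $\kappa_{l+1}$ be the least supercompact cardinal above $\kappa_l$. For limit $l$ let $\kappa_l=(\sup_{k<l}\kappa_k)^+$. Iterate
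$$\mathbb L_l=\mathrm{Add}(\kappa_l,1)\times\mathrm{Col}(\kappa_l,{<}\kappa_{l+1})$$
with Easton support. The part below stage $l$ has size at most $\kappa_l$, and the rest is $\kappa_l$-directed closed. GCH is preserved, and the $\kappa_l$ become exactly the infinite successor cardinals.

Fix $\gamma=\kappa_l$, $\kappa=\kappa_{l+1}$ and $\chi$. Let $V_1$ be the extension by the stages below $l$. The final $H_\chi$ lies in some $V_1[G][H]$, where $G$ is generic for $\mathbb L_l$ and $H$ is generic for a $\kappa$-directed closed set forcing $\mathbb H$. Let $j:V_1\to M$ witness $\sigma$-supercompactness of $\kappa$, for a regular $\sigma>\chi,|\mathbb H|$.

By the absorption theorem for the Levy collapse [Cu, §14], a $\gamma$-closed forcing over $V_1[G][H]$ adds a $j(\mathbb L_l)$-generic $\hat G\supseteq G$ with $H\in M[\hat G]$. Then $j''H$ has a lower bound in $j(\mathbb H)$. Forcing below it is again $\gamma$-closed, and it lifts $j$ to $V_1[G][H]$. The set $j''\sigma\in M$ has size $\gamma$ in $M[\hat G]$, which gives the covering property. This two-step forcing remains $\gamma$-closed in the final model. So $(*)$ holds.

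Now let $\kappa$ be a measurable limit of supercompact cardinals, and let $j$ be a normal ultrapower embedding. The stages in $[\kappa,j(\kappa))$ of the image of the iteration are $\kappa^+$-closed and have only $\kappa^+$ maximal antichains in the ultrapower. So $j$ lifts through the first $\kappa$ stages. The later stages add no subsets of $\kappa$. ∎

## 2. On the Necessity of the Hypotheses

We now show that tameness cannot be weakened, and that large cardinals cannot be avoided.

**Theorem 2.1.** *Let $V$ be the model of Theorem 1.4, and let $\lambda$ be a singular cardinal of uncountable cofinality. There are a club $Z\subseteq\lambda$ of singular cardinals and fat sets $S_\mu\subseteq\mu^+$, for $\mu\in Z$, with the following property. In every outer model with the same cofinalities, the set $\{\mu\in Z\mid S_\mu\text{ contains a club}\}$ is nonstationary in $\lambda$.*

**Theorem 2.2.** *Assume GCH and that the conclusion of Theorem 1.1 holds for every countable $A$. Then there is an inner model with a measurable cardinal.*

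Theorem 2.1 completes the proof of the Main Theorem. The implication (1)⇒(2) is given by Corollary 1.2 and Theorem 1.4. If $E_A\cap\lambda$ is stationary, apply (2) to the forcings $P[S_\mu]$ for $\mu\in Z\cap E_A$ above $\operatorname{cf}\lambda$. No subsets of $\operatorname{cf}\lambda$ are added, so this set of $\mu$'s remains stationary. This contradicts Theorem 2.1.

The tight functions defined below are modelled on the tight structures of [Fo-Ma]. Mutual stationarity was used for a lower bound in [BGK]. Lemmas 2.4–2.6 adapt familiar arguments of [Si] and [Sh] to an outer model.

Assume GCH. Let $\lambda$ be singular of cofinality $\theta$. Let $\langle\mu_i\mid i\le\theta\rangle$ be an increasing continuous sequence of singular cardinals above $\theta^+$, with $\mu_\theta=\lambda$.

For each limit $j\le\theta$ fix a scale $\langle f^j_\beta\mid\beta<\mu_j^+\rangle$ in $\prod_{i<j}\mu_i^+$. That is, the sequence is increasing and cofinal for the order $<^*$ of eventual domination. Write $f_\alpha$ for $f^\theta_\alpha$. Throughout, $W$ denotes an outer model of ZFC with the same cofinalities as $V$.

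**Definition 2.3.** Let $j\leq\theta$ be a limit ordinal and $i_0<j$. A function $h\in\prod_{i_0\le i\le j}\mu_i^+$ is *$j$-tight* if it is the pointwise supremum of a pointwise strictly increasing sequence $\langle h_\nu\rangle$ of limit length such that, for all $\nu$,
$$h_\nu\restriction j<^*f^j_{h_{\nu+1}(j)}\qquad\text{and}\qquad f^j_{h_\nu(j)}<^*h_{\nu+1}\restriction j .$$

Given sets $Y_i\subseteq\mu_i^+$ for $i\le j$, let $S_j$ be the set of $\beta\in Y_j$ such that either

- $\beta$ is a successor ordinal, or
- $\beta=h(j)$ for some $j$-tight $h\in V$ with $h(i)\notin Y_i$ for all sufficiently large $i<j$.

**Lemma 2.4.** *Suppose that $h,h'\in W$ are $j$-tight and that $h(j)=h'(j)$ has cofinality greater than $\theta$. Then $h(i)=h'(i)$ for all sufficiently large $i<j$.*

**Proof.** Suppose that $h(i)<h'(i)$ for unboundedly many $i<j$. The witnessing sequences have lengths of cofinality greater than $\theta$. So a single $\nu$ satisfies $h(i)<h'_\nu(i)$ for all these $i$. Choose $\nu'$ with $h_{\nu'}(j)>h'_{\nu+1}(j)$. Then, below $j$,
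$$h'_\nu<^*f^j_{h'_{\nu+1}(j)}<^*f^j_{h_{\nu'}(j)}<^*h_{\nu'+1}\le h ,$$
a contradiction. The other inequality is excluded in the same way. ∎

**Lemma 2.5.** *Let $\sigma$ be a successor cardinal with $\theta<\sigma<\lambda$. Every club $K\subseteq\lambda^+$ of $W$ contains a point $\delta$ with the following property. There are $i_0<\theta$ and a cofinal $X\subseteq\delta$ in $V$, of order type $\sigma$, such that $\langle f_\alpha(i)\mid\alpha\in X\rangle$ is strictly increasing for every $i\ge i_0$.*

**Proof.** Take a limit point of $K$ of cofinality $\sigma^+$. In $V$, choose an increasing continuous sequence $\langle\alpha_\nu\mid\nu<\sigma^+\rangle$ converging to it. Color a pair $\nu<\nu'$ by the least $i$ from which $f_{\alpha_\nu}<f_{\alpha_{\nu'}}$ holds pointwise.

By GCH, every $\nu$ of cofinality $\sigma$ in a suitable club equals $N\cap\sigma^+$ for some $N\prec H_\chi$ which contains the coloring and is closed under sequences of length less than $\sigma$. Pick such a $\nu$ with $\alpha_\nu\in K$.

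By elementarity there is an increasing $\sigma$-sequence, cofinal in $\nu$, each member of which has the same colors with its predecessors as $\nu$ has. Since $\sigma>\theta$, a cofinal subsequence is homogeneous. Take $\delta=\alpha_\nu$. ∎

**Lemma 2.6.** *Let $\theta>\omega$ and let $u\in\prod_{i<\theta}\mu_i^+$ belong to $W$. For some $\alpha<\lambda^+$, $u<f_\alpha$ on a club of $W$.*

**Proof.** Work in $W$, and suppose that $\{i\mid f_\alpha(i)\le u(i)\}$ is stationary for every $\alpha$. Fix injections $k_i:u(i)+1\to\mu_i$. By Fodor's lemma there are $i^*<\theta$ and an unbounded $H\subseteq\lambda^+$ such that, for each $\alpha\in H$,
$$f_\alpha(i)\in a_i:=k_i^{-1}[\mu_{i^*}]\quad\text{for unboundedly many }i .$$

Apply Lemma 2.5 with $\sigma=\mu_{i^*}^+$ to the club of limit points of $H$, obtaining $X$ and $i_0$. For $\eta<\sigma$ choose increasing $\beta_\eta\in X$ and $\alpha_\eta\in H$ with $\beta_\eta<\alpha_\eta<\beta_{\eta+1}$. For each $\eta$ there is $i\ge i_0$ with
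$$f_{\alpha_\eta}(i)\in a_i\qquad\text{and}\qquad f_{\beta_\eta}(i)<f_{\alpha_\eta}(i)<f_{\beta_{\eta+1}}(i).$$
One $i$ works for $\sigma$ many $\eta$. Then $|a_i|\ge\sigma$, a contradiction. ∎

**Proof of Theorem 2.1.** For $i<\theta$, let $Y_i\subseteq\mu_i^+$ be the Cohen set added by the factor $\mathrm{Add}(\mu_i^+,1)$ in the proof of Theorem 1.4. Let $Z=\{\mu_j\mid j<\theta\text{ is a limit}\}$, and put $S_{\mu_j}=S_j$. Each $S_j$ is unbounded, by genericity of $Y_j$.

**Claim 1.** *$P[S_j]$ is $\mu_j^+$-distributive. Hence $S_j$ is fat.*

*Proof.* Since $\mu_j$ is singular, it suffices to show that no $\tau$-sequences are added, for regular $\tau$ with $\theta<\tau<\mu_j$. Choose a stage $k$ of the collapse iteration with $\tau<\kappa_k<\mu_j$, and choose $i_0<j$ with $\mu_{i_0}>\kappa_k$.

Work in the extension $V_1$ by the stages below $k$. It contains the sequence $\langle\mu_i\rangle$. Let $\mathbb L$ consist of the stages from $k$ through the one at $\mu_j^+$. It is $\tau^+$-closed. The later stages add no subsets of $\mu_j^+$, so we may fix $\mathbb L$-names for the scale $f^j$ and for the set $S_j$ defined from it. It is enough to meet $\tau$ given dense open subsets $D_\nu$ of $\mathbb L*P[\dot S_j]$ below a given condition.

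We build decreasing conditions $(p_\nu,\dot c_\nu)$ and pointwise increasing functions $h_\nu\in\prod_{i_0\le i\le j}\mu_i^+$, for $\nu\le\tau$. At a successor step, first extend $p_\nu$ so as to decide:

- for each $i\in[i_0,j]$, a bound on the domain of the Cohen coordinate of $p_\nu$ at $\mu_i^+$;
- the ordinal $\max\dot c_\nu$;
- the function $\dot f^j_{h_\nu(j)}$;
- an ordinal $\beta$ with $h_\nu\restriction j<^*\dot f^j_\beta$.

Let $h_{\nu+1}>h_\nu$ exceed these data at the corresponding coordinates. Then extend to a condition $(p_{\nu+1},\dot c_{\nu+1})\in D_\nu$ which forces $\max\dot c_{\nu+1}>h_{\nu+1}(j)$.

At a limit $\nu$, let $h_\nu$ be the pointwise supremum, and take the coordinatewise union of the earlier $p_{\nu'}$. Its Cohen coordinate at $\mu_i^+$ is forced to be undefined at $h_\nu(i)$. Extend it to $p_\nu$ by declaring
$$h_\nu(j)\in Y_j,\qquad h_\nu(i)\notin Y_i\quad(i_0\le i<j).$$
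Then $p_\nu$ forces that $h_\nu$ is $j$-tight and that $h_\nu(j)\in\dot S_j$. So we may put $\dot c_\nu=\bigcup_{\nu'<\nu}\dot c_{\nu'}\cup\{h_\nu(j)\}$. ∎ of the claim.

Suppose now that in some $W$ there is a stationary set $I\subseteq\theta$ of limit ordinals such that $S_i$ contains a club $C_i$ for each $i\in I$.

**Claim 2.** *In $W$ there are $i_0<\theta$ and a function $h$ on $[i_0,\theta)$ such that:*

- *for every limit $j\in(i_0,\theta)$, the function $h\restriction(j+1)$ is $j$-tight and $\operatorname{cf}h(j)=\theta^+$;*
- *$h(i)\in C_i$ for all $i\in I$ outside a nonstationary set.*

*Proof.* For $\alpha<\lambda^+$ choose $v_\alpha\in\prod_{i<\theta}\mu_i^+$ in $V$ such that, for all limit $j<\theta$,
$$f^j_{f_\alpha(j)}<v_\alpha\restriction j\ \text{ pointwise},\qquad f_\alpha\restriction j<^*f^j_{v_\alpha(j)} .$$
For $i\in I$ let $u_\alpha(i)=\min(C_i\setminus f_\alpha(i))$. By Lemma 2.6, every sufficiently large $\alpha'$ satisfies $v_\alpha<^*f_{\alpha'}$ and has $u_\alpha<f_{\alpha'}$ on the intersection of $I$ with a club.

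Apply Lemma 2.5 with $\sigma=\theta^+$ to the club of closure points of $\alpha\mapsto\alpha'$. Thin out $X$ and increase $i_0$ so that, for all $\alpha<\alpha'$ in $X$, these relations hold and $v_\alpha<f_{\alpha'}$ everywhere on $[i_0,\theta)$. This is possible because $X$ has order type $\theta^+$. Let $h=\sup_{\alpha\in X}f_\alpha$ on $[i_0,\theta)$. The choice of the $v_\alpha$ gives the first assertion.

If $i\in I\setminus i_0$ and $h(i)\notin C_i$, then $u_\alpha(i)>h(i)$ for all sufficiently large $\alpha\in X$. A single $\alpha$ works for all such $i$. But for $\alpha'\in X$ above $\alpha$ we have $u_\alpha<f_{\alpha'}\le h$ on the intersection of $I$ with a club. So these $i$ form a nonstationary set. ∎ of the claim.

The set $I'=\{i\in I\setminus i_0\mid h(i)\in C_i\}$ is stationary. Choose $j\in I'$ which is a limit point of $I'$. Then $h(j)$ is a limit ordinal in $S_j$. By Lemma 2.4 and the definition of $S_j$, we have $h(i)\notin Y_i$ for all sufficiently large $i<j$. However, $h(i)\in C_i\subseteq Y_i$ for every $i\in I'$. This is a contradiction. ∎

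**Proof of Theorem 2.2.** Suppose that there is no inner model with a measurable cardinal. Take $\theta=\omega$, $\mu_i=\aleph_{\omega\cdot(i+1)}$ for $i<\omega$, and $\lambda=\aleph_{\omega^2}$.

The Dodd–Jensen core model is unchanged by set forcing, and in each set generic extension every uncountable set of ordinals is covered by a set of the same size in the core model ([Do-Je], [Mi]). This has two consequences.

First, the scale $\langle f_\alpha\rangle$ remains cofinal in every cofinality preserving set generic extension $W$.

Second, $\square_\mu$ holds for every singular $\mu$, since it holds in the core model [We] and that model computes $\mu^+$ correctly. By [Br-Ri], $\square(\kappa)$ implies that $\kappa$ can be split into $\kappa$ fat sets. So we may fix disjoint fat sets $Y_i,Y_i'\subseteq\mu_i^+$ for $i<\omega$. Put $Y_\omega=\lambda^+$ and let $S=S_\omega$.

**Claim.** *Let $W$ be a cofinality preserving set generic extension. In $W$, let $C_i\subseteq\mu_i^+$ $(i<\omega)$ and $K\subseteq\lambda^+$ be clubs. Let $\sigma<\lambda$ be an uncountable successor cardinal. Then there are $\delta\in K$ of cofinality $\sigma$ and a club $D\subseteq K\cap\delta$ of $\delta$ with the following property. Every $\beta\in D\cup\{\delta\}$ equals $h(\omega)$ for some $\omega$-tight $h\in V$ with $h(i)\in C_i$ for all sufficiently large $i$.*

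*Proof.* Let $u_\alpha(i)=\min(C_i\setminus f_\alpha(i))$. Since the scale is cofinal in $W$, there is $\alpha'$ with $u_\alpha<^*f_{\alpha'}$. By Lemma 2.5, choose $\delta$, $X$ and $i_0$ such that $\delta$ is a limit point of $K$, $\delta$ is closed under $\alpha\mapsto\alpha'$, and $\mu_{i_0}>\sigma$.

For a limit point $\beta\le\delta$ of $X$, put $h^\beta(\omega)=\beta$ and $h^\beta(i)=\sup_{\alpha\in X\cap\beta}f_\alpha(i)$ for $i\geq i_0$. This function lies in $V$ and is $\omega$-tight.

In $W$, choose a cofinal $X'\subseteq X$ and $i_1\geq i_0$ such that $u_\alpha<f_{\alpha'}$ from $i_1$ on, whenever $\alpha<\alpha'$ are in $X'$. If $\beta$ is a limit point of $X'$, then $h^\beta(i)\in C_i$ for $i\ge i_1$. Let $D$ be the set of limit points of $X'$ in $K\cap\delta$. ∎ of the claim.

We first show that $S$ is fat. Apply the hypothesis of the theorem to the forcings $P[Y_i']$ for $i<\omega$. This gives $W$ with clubs $C_i\subseteq Y'_i$. Let $K\in V$ be a club in $\lambda^+$, and let $\sigma<\lambda$ be the successor of a regular cardinal. The claim gives a club $D\subseteq S\cap K$ of some $\delta$ of cofinality $\sigma$.

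By 1.1(1) and (3), all new subsets of $\sigma$ are added by an algebra of density less than $\sigma$. So $D$ contains a club of $\delta$ which lies in $V$. Thus, for every club $K$, the set $S\cap K$ has closed subsets of all order types below $\lambda$.

Order types $\eta<\lambda^+$ follow by induction. For limit $\eta$, consider the club of points which are limits of closed subsets of $S\cap K$ of each smaller type. Take a closed copy of $\operatorname{cf}\eta+1$ in the intersection of this club with $S$, and fill its gaps with such subsets. So $S$ is fat.

Now apply the hypothesis to the forcings $P[Y_i]$, for $i<\omega$, together with $P[S]$. This gives $W$ with clubs $C_i\subseteq Y_i$ and $K\subseteq S$. By the claim with $\sigma=\omega_1$, there is an $\omega$-tight $h$ such that $h(\omega)\in S$ has cofinality $\omega_1$ and $h(i)\in Y_i$ for all sufficiently large $i$. This contradicts Lemma 2.4 and the definition of $S$. ∎

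Three problems are left open by these arguments.

**Question 1.** Can arbitrary names for distributive forcings be iterated at all the $\aleph_n$? Theorem 1.1 requires infinitely many of the iterands to come from the ground model.

**Question 2.** What is the exact consistency strength of clause (2) of the Main Theorem for $A=\{\aleph_n\mid0<n<\omega\}$?

**Question 3.** Does GCH alone imply the conclusion of Theorem 2.1?
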